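\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,mathrsfs,hyperref}
\usepackage[top=3cm,bottom=3cm,left=2.7cm,right=2.7cm]{geometry}

\newtheorem*{conjecture}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\codim}{codim}

\title[Bounded Height and Prime Factors of Sums]{A Bounded Height Theorem for the Erd\H{o}s--Tur\'an Problem on Prime Factors of Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G50; Secondary 11D61, 11N36, 11R27, 14L24}
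\keywords{Prime factors of sums, bounded height, Runge's method, exceptional units}

\begin{document}

\begin{abstract}
Erd\H{o}s and Tur\'an conjectured that at least $n^{1-o(1)}$ primes divide the pairwise sums of any $n$ positive integers. The exponent $1/2$ is known, and it is optimal for the analogous problem in positive characteristic. We obtain the exponent $12/23$ for all primitive sets outside a finite, effectively computable list depending on $n$. This follows from a bounded height theorem that is uniform in the number field and in the set of primes. The conjecture itself remains open.
\end{abstract}

\maketitle

\section{Introduction}

For a set $A$ of $n\geq 2$ positive integers, write $\omega(A)$ for the number of primes dividing some sum $a+b$ of distinct elements of $A$. We call $A$ \emph{primitive} if its elements have greatest common divisor $1$. The set $\{1,\dots,n\}$ has $\omega(A)\ll n/\log n$, and Erd\H{o}s and Tur\'an \cite{ET} predicted in 1934 that no set does much better.

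\begin{conjecture}[Erd\H{o}s--Tur\'an]
For every $\epsilon>0$, we have $\omega(A)\gg_\epsilon n^{1-\epsilon}$.
\end{conjecture}

They proved that $\omega(A)\gg\log n$. Gy\H{o}ry, Stewart and Tijdeman \cite{GST} extended this to sums from two different sets by means of $S$-unit equations. To our knowledge, the best bound at present is $\omega(A)\gg n^{1/2}$. It was found in 2026 by an AI system, through a positivity argument for nested families of residue classes, and is recorded in \cite{Bloom}. We quote this result from memory and do not rely on it.

In this article we pass the exponent $1/2$, at the price of finitely many exceptions for each $n$.

\begin{thm}\label{thm:sums}
There is an absolute constant $c>0$ such that, for every $n\geq2$, all but finitely many primitive sets $A$ of $n$ positive integers satisfy
\[
\omega(A)\geq c\,n^{12/23}.
\]
The exceptions can be determined effectively in terms of $n$.
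\end{thm}

This falls short of the conjecture in two ways. The exponent is far from $1$, and, because of the exceptions, we obtain no new bound for the minimum of $\omega(A)$ over all sets. On the other hand, the primes are not prescribed, so the classical finiteness theorems for $S$-unit equations do not apply. Indeed, there are infinitely many primitive sets with $\omega(A)\leq 2n$: take $A=\{x+2d,x+4d,\dots,x+2nd\}$, where $x,x+d,\dots,x+2nd$ are primes \cite{GT}.

Theorem \ref{thm:sums} comes from a statement about points on the projective line. Here and below, a \emph{function field} is the function field of a smooth projective curve, of any genus, over an algebraically closed field of characteristic $0$.

\begin{thm}\label{thm:main}
There are an absolute constant $c_0$ and an effectively computable function $H$ with the following property. Let $\KK$ be a number field or a function field, and let $S$ be a set of $s\geq1$ places of $\KK$ containing the archimedean ones. Let $A,B\subset\PP^1(\KK)$ be sets of $n$ points each, whose reductions are disjoint at every place outside $S$. Suppose that
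\[
n\geq c_0\,s^{23/12}.
\]
Then every cross-ratio of four distinct points of $A\cup B$ has absolute logarithmic height at most $H(n)$ if $\KK$ is a number field, and is constant if $\KK$ is a function field.
\end{thm}

In positive characteristic, the theorem fails for every exponent below $2$. To see this, let $q$ be even and split the $q^2$ polynomials of degree at most $1$ in $\mathbb{F}_q[t]$ into two halves $A$ and $B$. All differences are units outside the $q+1$ places of degree $1$, and there are non-constant cross-ratios. No argument that is insensitive to the characteristic can therefore pass the square root.

Theorem \ref{thm:main} is in the spirit of the bounded height theorems of Bombieri, Masser and Zannier \cite{BMZ} and of Habegger \cite{Hab}. Its proof, however, rests on Runge's method, whose uniformity in $\KK$ and $S$ is familiar from \cite{Bombieri,Levin}. At each place, the points gather in nested clusters. The product formula says that these clusters, suitably weighted, cover all pairs of points evenly. In the example above, they are the lines of an affine plane. The proof has three ingredients.

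First, the auxiliary functions of Runge's method have to be small at many places without vanishing at the given points. We look for them among the multilinear $\SL_2$-invariants. On this space, the product formula becomes an identity between positive semidefinite Casimir operators, of the kind occurring in the Gaudin model \cite{Gaudin}. Taking traces bounds the number of linear conditions to be imposed, and it does so modulo an arbitrary subspace of invariants. This is where the characteristic matters. Positivity plays a comparable role in the rank bounds for design matrices of \cite{BDWY}. The outcome is Proposition \ref{prop:runge}, which limits the depth of large clusters.

Second, we deduce that the graph formed by the small clusters has large negative spectrum. The underlying positivity of the cluster matrix is the idea behind Fisher's inequality for designs and behind the bound in \cite{Bloom}.

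Third, we show that small sets of vertices span few edges of this graph, which is incompatible with such a spectrum. For the general link between the spectrum of a graph and the expansion of its small sets, see \cite{ABS}. Here a fourth moment suffices.

Theorem \ref{thm:main} also applies to a problem of Lenstra \cite{Lenstra}. A set of integers of a number field $\KK$ is \emph{exceptional} if all its non-zero differences are units. After an affine substitution, such a set contains $0$ and $1$. The largest size $M(\KK)$ of an exceptional set enters Lenstra's criterion for Euclidean fields, and reduction at a prime above $2$ gives $M(\KK)\leq 2^{[\KK:\Q]}$.

\begin{cor}\label{cor:lenstra}
There is an absolute constant $c_1$ such that, for each $D$, the number fields of degree at most $D$ contain altogether only finitely many exceptional sets that include $0$ and $1$ and have at least $c_1D^{23/12}$ elements. In particular, if $D$ is prime, then all but finitely many fields $\KK$ of degree $D$ satisfy $M(\KK)<c_1D^{23/12}$.
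\end{cor}

\section{Preliminaries}

\subsection{Conventions}

If $\KK$ is a number field, we let $|\cdot|_v$ extend a standard absolute value of $\Q$ and set $\kappa_v=[\KK_v:\Q_v]/[\KK:\Q]$. If $\KK$ is a function field, we set $|x|_v=e^{-\mathrm{ord}_v(x)}$ and $\kappa_v=1$. In both cases $\sum_v\kappa_v\log|x|_v=0$ for $x\neq0$, and the height is $h(x)=\sum_v\kappa_v\log\max\{1,|x|_v\}$.

Put $\varepsilon_v=1$ for archimedean $v$ and $\varepsilon_v=0$ otherwise. Then $\varepsilon=\sum_v\kappa_v\varepsilon_v$ equals $1$ for number fields and $0$ for function fields.

Let $\KK,S,A,B$ be as in Theorem \ref{thm:main}, for now with any $n\geq2$. Set $m=2n$ and $[m]=\{1,\dots,m\}$. We represent the points of $A\cup B$ by vectors $p_1,\dots,p_m\in\KK^2$ and write $[ij]=\det(p_i,p_j)$, which is non-zero for $i\neq j$. Set $\chi_i=1$ if $p_i$ represents a point of $A$, and $\chi_i=-1$ otherwise.

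For $y\in\R^m$ and $X\subseteq[m]$, we write $y(X)=\sum_{i\in X}y_i$. The Euclidean norm of $y$ is $\|y\|$. All implied constants are absolute.

\subsection{Clusters}

A family of subsets of $[m]$ is \emph{laminar} if any two members are nested or disjoint. For such a family, $[m]$ can be ordered so that all members are intervals. We call such an order \emph{adapted} to the family.

\begin{lem}\label{lem:clusters}
For each place $v$, there are a laminar family $\cF_v$ of sets $X$ with $2\leq|X|\leq m/2$, positive numbers $a_{v,X}$ for $X\in\cF_v$, and real numbers $u_{v,1},\dots,u_{v,m}$ such that
\begin{equation}\label{eq:local}
0\leq u_{v,i}+u_{v,j}-\sum_{X\ni i,j}a_{v,X}-\log|[ij]|_v\leq\varepsilon_v\log m\qquad(i\neq j).
\end{equation}
If $v\notin S$, then $\chi$ is constant on each member of $\cF_v$. For all but finitely many $v$, the family $\cF_v$ is empty and all $u_{v,i}$ vanish.
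\end{lem}

\begin{proof}
Consider the chordal metric $d(i,j)=|[ij]|_v/(\|p_i\|_v\|p_j\|_v)$, formed with the Euclidean norm if $v$ is archimedean and with the maximum norm otherwise. Let $\rho(i,j)$ be the minimum, over all chains from $i$ to $j$ in $[m]$, of the largest $d$-length of a step. Then $\rho$ is an ultrametric and $\rho\leq d\leq m^{\varepsilon_v}\rho$.

Let $X\neq[m]$ be a $\rho$-ball with at least two elements, and let $X^+$ be the smallest ball strictly containing it. Set $a_X=\log(\operatorname{diam}X^+/\operatorname{diam}X)$. By telescoping,
\[
\log\rho(i,j)=\log\operatorname{diam}[m]-\sum_Xa_X\one_X(i)\one_X(j)\qquad(i\neq j).
\]
Whenever $|X|>m/2$, we replace $X$ by its complement $Y$, using
\[
\one_X(i)\one_X(j)=\one_Y(i)\one_Y(j)+\bigl(\tfrac12-\one_Y(i)\bigr)+\bigl(\tfrac12-\one_Y(j)\bigr).
\]
The family stays laminar. Indeed, two balls with more than $m/2$ elements are nested, and a ball with at most $m/2$ elements lies either in $X$ or in $Y$. We discard singletons and add the weights of equal sets. Collecting in $u_{v,i}$ the terms that depend on $i$ alone, together with $\frac12\log\operatorname{diam}[m]+\frac12\varepsilon_v\log m$, we obtain \eqref{eq:local}.

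If $v\notin S$, then $d(i,j)=1$ whenever $\chi_i\neq\chi_j$. A proper ball then lies in a level set of $\chi$, so it has at most $m/2$ elements and is not replaced. For almost all $v$, all the norms and distances above equal $1$.
\end{proof}

We call the members of $\cF_v$ the \emph{clusters} at $v$, and set $a_{v,X}=0$ for $X\notin\cF_v$.

\subsection{Multilinear invariants}

Identify $(\Q^2)^{\otimes m}$ with the space of polynomials that are linear in each of $m$ pairs of variables $(x_i,y_i)$, and declare the monomials orthonormal. Let $V$ be the subspace of $\SL_2$-invariants. Each $F\in V$ has a value $F(p)\in\KK$ at $p=(p_1,\dots,p_m)$.

A perfect matching $\mu$ of $[m]$ gives the invariant
\[
F_\mu=\prod_{\{i,j\}\in\mu,\ i<j}(x_iy_j-x_jy_i),
\]
and $F_\mu(p)\neq0$. We use Kempe's theorem (\cite{Kempe}, see also \cite{HMSV}): if the elements of $[m]$ are placed on a circle in any order, then the $F_\mu$ attached to the non-crossing matchings form a basis of $V$.

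For $X\subseteq[m]$, let $\SL_2$ act only on the variables indexed by $X$. A vector has \emph{type $\ell$ at $X$} if it lies in the isotypic component of the irreducible representation of dimension $\ell+1$. With $e,f,h$ the standard basis of $\mathfrak{sl}_2$, let $C_X$ denote the resulting action of the Casimir element $\frac14h^2+\frac12(ef+fe)$. It multiplies vectors of type $\ell$ by $\ell(\ell+2)/4$.

Let $\tau_{ij}$ exchange the $i$-th and $j$-th pairs of variables. On $\Q^2\otimes\Q^2$ one has $\frac12h\otimes h+e\otimes f+f\otimes e=\tau_{12}-\frac12$, and therefore
\begin{equation}\label{eq:casimir}
C_X=\tfrac34|X|+\sum_{\{i,j\}\subseteq X}\bigl(\tau_{ij}-\tfrac12\bigr).
\end{equation}
Thus $C_X$ is symmetric, is positive semidefinite, and preserves $V$. As the sum in \eqref{eq:casimir} commutes with all permutations of $X$, the operators attached to a laminar family commute. Their joint eigenspaces give an orthogonal decomposition of $V$ over $\Q$.

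Every invariant has type $0$ at $[m]$ and type $1$ at $[m]\setminus\{i\}$. Subtracting the two corresponding instances of \eqref{eq:casimir}, we find
\begin{equation}\label{eq:star}
\sum_{j\neq i}\bigl(\tau_{ij}-\tfrac12\bigr)=-\tfrac32\quad\text{on }V.
\end{equation}

The next lemma is a standard property of non-crossing bases.

\begin{lem}\label{lem:basis}
Let $\cF$ be laminar, and let $F\in V$ have type $\ell_X$ at each $X\in\cF$. Expand $F$ in the non-crossing basis of an order adapted to $\cF$. Then every matching that occurs has at least $(|X|-\ell_X)/2$ edges inside each $X\in\cF$.
\end{lem}

\begin{proof}
Fix $X\in\cF$. If exactly $\ell$ edges of $\mu$ leave $X$, then $F_\mu$ has only components of type at most $\ell$ at $X$, because the edges inside $X$ contribute invariant factors.

Let $\nu(k,\ell)$ be the multiplicity of the representation of dimension $\ell+1$ in $(\Q^2)^{\otimes k}$. By the Clebsch--Gordan rule, it counts the non-negative walks from $0$ to $\ell$ with $k$ steps $\pm1$. The vectors of $V$ of type $\ell$ at $X$ form a space of dimension $\nu(|X|,\ell)\nu(m-|X|,\ell)$.

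Read the circle starting at the first element of $X$. Non-crossing matchings then correspond to non-negative walks of length $m$ from $0$ to $0$, and the position after $|X|$ steps is the number of edges leaving $X$. So the same product counts the non-crossing matchings with exactly $\ell$ edges leaving $X$. By comparing dimensions, those with at most $\ell$ such edges span the sum of the types at most $\ell$. The lemma follows.
\end{proof}

\subsection{An auxiliary lemma}

Let $\mathscr N$ be the finite set of subspaces of $V$ that are sums of joint eigenspaces for some laminar family. The following lemma supplies auxiliary functions that do not vanish at $p$. Codimensions are taken in $V$.

\begin{lem}\label{lem:descent}
There is a finite set $\mathscr E\subset V$, effectively computable from $m$, with the following property. For every $p$ as above, there is a subspace $R\subsetneq V$ such that, whenever $\emptyset\neq\mathscr T\subseteq\mathscr N$ and
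\begin{equation}\label{eq:codim}
\sum_{N\in\mathscr T}\codim(N+R)<\codim R,
\end{equation}
there are elements $F_N\in N\cap\mathscr E$, for $N\in\mathscr T$, that all take the same non-zero value at $p$.
\end{lem}

\begin{proof}
For each pair $(R,\mathscr T)$ satisfying \eqref{eq:codim}, the space $\bigcap_{N\in\mathscr T}(N+R)$ strictly contains $R$. By a fixed procedure of linear algebra, choose in it an element $F(R,\mathscr T)\notin R$, and choose representatives $F_N\in N$ of this element modulo $R$. These choices do not involve $p$.

Now start with $R=0$. If some $F(R,\mathscr T)$ vanishes at $p$, adjoin it to $R$ and repeat. All elements of $R$ vanish at $p$, so $R\neq V$ throughout, and the process stops after fewer than $\dim V$ steps. The final $R$ has the required property.

There are only finitely many options at each step. Hence only finitely many subspaces $R$ can be reached as $\KK$ and $p$ vary, and they lie in a computable list. We let $\mathscr E$ consist of all the representatives attached to this list.
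\end{proof}

After multiplying $\mathscr E$ by a positive integer, we may assume that its elements have integer coordinates in every non-crossing basis. Fix a computable number $E(m)\geq m^2$ such that, in each of these expansions, the absolute values of the coordinates add up to at most $e^{E(m)}$.

\section{Cluster weights}\label{sec:weights}

We now add up the local data of Lemma \ref{lem:clusters}. Set
\[
\gamma=\frac1m\sum_v\kappa_v\sum_{i=1}^mu_{v,i},\qquad
e_{ij}=\sum_v\kappa_v\Bigl(u_{v,i}+u_{v,j}-\sum_{X\ni i,j}a_{v,X}\Bigr).
\]
The product formula and \eqref{eq:local} give $0\leq e_{ij}\leq\varepsilon\log m$. Summing over pairs, we obtain $\sum_v\kappa_v\sum_Xa_{v,X}\leq m(m-1)\gamma$. The terms $u_{v,i}$ cancel in a cross-ratio, so
\begin{equation}\label{eq:height}
h\left(\frac{[ij][kl]}{[ik][jl]}\right)\leq2m^2\gamma+2\varepsilon\log m
\end{equation}
for distinct $i,j,k,l$. Theorem \ref{thm:main} will thus follow from the next statement.

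\begin{prop}\label{prop:main}
If $\gamma>\varepsilon E(m)$, then $m\ll s^{23/12}$.
\end{prop}

We assume $\gamma>\varepsilon E(m)$ until this proposition is proved. Normalize the data by setting
\[
c_i=\frac1\gamma\sum_v\kappa_vu_{v,i},\qquad w_{v,X}=\frac{\kappa_va_{v,X}}{\gamma}\quad(v\in S).
\]
We collect everything else in weights $w_{0,X}$. Namely, $w_{0,X}$ is $\gamma^{-1}\sum_{v\notin S}\kappa_va_{v,X}$, increased by $e_{ij}/\gamma$ when $X=\{i,j\}$. These increments add up to at most $\frac12\log m\leq m/2$. With $w_X=w_{0,X}+\sum_{v\in S}w_{v,X}$, we have the exact identities
\begin{equation}\label{eq:design}
\sum_{X\ni i,j}w_X=c_i+c_j\quad(i\neq j),\qquad\sum_{i=1}^mc_i=m.
\end{equation}
In particular, at most one $c_i$ is negative. If there is one, then $(m-2)|c_i|\leq m$ and so $|c_i|\leq2$. Writing $\delta_i=\sum_{X\ni i}w_X$, we get from \eqref{eq:design} that
\begin{equation}\label{eq:form}
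\sum_Xw_X\,y(X)^2=\sum_i(\delta_i-2c_i)y_i^2+2\Bigl(\sum_iy_i\Bigr)\Bigl(\sum_ic_iy_i\Bigr)\qquad(y\in\R^m).
\end{equation}

\begin{lem}\label{lem:basic}
The following estimates hold.
\begin{enumerate}[label=(\alph*)]
\item $\sum_Xw_{v,X}|X|\leq4m$ for each $v\in S$.
\item $\sum_Xw_{0,X}|X|(|X|-1)\leq4sm$ and $\sum_Xw_X|X|\leq8sm$.
\item $\sum_{i\in J}c_i\leq2|J|+9sm/(2|J|)$ for each $J\subseteq[m]$ with $1\leq|J|\leq m/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Take an order adapted to $\cF_v$, and sum \eqref{eq:design} over the $m$ cyclically consecutive pairs. This gives $\sum_Xw_{v,X}(|X|-1)\leq2m$, and $|X|\leq2(|X|-1)$.

(b) Apply \eqref{eq:form} to $y=\chi$. The right side is $\sum_Xw_X|X|-2m$. As $\chi$ is constant on the clusters at places outside $S$, and the increments add up to at most $m/2$, the left side is at least $\sum_Xw_{0,X}|X|^2-2m$. Together with (a), this gives the first inequality. The second follows from the first and (a).

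(c) Apply \eqref{eq:form} to $y_i=2|J|/m-\one_J(i)$. Then $|y_i|\leq1$ and $\sum_iy_i=|J|$, so
\[
0\leq8sm+4+2|J|\Bigl(2|J|-\sum_{i\in J}c_i\Bigr).\qedhere
\]
\end{proof}

\section{The depth of large clusters}

For real $b\geq1$, put
\[
\Delta(b)=\sum_{v\in S}\sum_{|X|\geq b}w_{v,X}|X|.
\]
Lemma \ref{lem:basic}(a) gives $\Delta(b)\leq4sm$. For the affine plane of the introduction, this is the true order of magnitude for all $b\leq q$. In characteristic $0$ we gain a factor $\sqrt b$.

\begin{prop}\label{prop:runge}
For $1\leq b\leq s^2$, we have $\Delta(b)\leq100\,sm/\sqrt b$.
\end{prop}

Throughout this section, $b$ is fixed and $\Delta_v=\sum_{|X|\geq b}w_{v,X}|X|$. We may assume that $\Delta=\Delta(b)$ is positive.

For $v\in S$, let $N_v\in\mathscr N$ be the sum of those joint eigenspaces for $\cF_v$ whose types $(\ell_X)$ satisfy
\begin{equation}\label{eq:lowtype}
\sum_{|X|\geq b}w_{v,X}\ell_X\leq\Delta_v/2.
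\end{equation}
Let $R$ be given by Lemma \ref{lem:descent}, let $W\neq0$ be its orthogonal complement in $V$, and set
\[
\pi_v=\frac{\codim(N_v+R)}{\codim R}=\frac{\dim(W\cap N_v^\perp)}{\dim W}.
\]

\subsection{Counting conditions}

\begin{lem}\label{lem:trace}
We have $\sum_{v\in S}\pi_v\Delta_v\leq96\,sm/b$.
\end{lem}

\begin{proof}
We work in $V\otimes\R$. By \eqref{eq:casimir}, \eqref{eq:design} and \eqref{eq:star},
\[
\sum_Xw_XC_X=\frac34\sum_Xw_X|X|+\sum_{i<j}(c_i+c_j)\bigl(\tau_{ij}-\tfrac12\bigr)=\frac34\sum_Xw_X|X|-\frac32m.
\]
This scalar is at most $6sm$ by Lemma \ref{lem:basic}(b). Hence the positive semidefinite operators $K_v=\sum_Xw_{v,X}C_X$ satisfy $\sum_{v\in S}K_v\leq6sm$.

The space $N_v^\perp$ is the sum of the joint eigenspaces that violate \eqref{eq:lowtype}. It is zero if $\Delta_v=0$. Otherwise, the Cauchy--Schwarz inequality shows that the eigenvalue of $K_v$ on each of these eigenspaces is at least
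\[
\frac14\sum_{|X|\geq b}w_{v,X}\ell_X^2\geq\frac14\cdot\frac{(\Delta_v/2)^2}{\sum_{|X|\geq b}w_{v,X}}\geq\frac{b\Delta_v}{16}.
\]
Extending an orthonormal basis of $W\cap N_v^\perp$ to one of $W$, we see that the quadratic form of $K_v$ has trace at least $\pi_v(\dim W)\,b\Delta_v/16$ on $W$. These traces add up to at most $6sm\dim W$.
\end{proof}

\subsection{Runge's method}

\begin{lem}\label{lem:runge}
If $T\subseteq S$ and $\sum_{v\in T}\pi_v<1$, then $\sum_{v\in T}\Delta_v\leq5m$.
\end{lem}

\begin{proof}
We may assume $T\neq\emptyset$. Lemma \ref{lem:descent} provides $F_v\in N_v\cap\mathscr E$, for $v\in T$, with a common value $\xi=F_v(p)\neq0$. Write $\mu(X)$ for the number of edges of a matching $\mu$ inside $X$. By \eqref{eq:local},
\[
\log|F_\mu(p)|_v\leq\sum_iu_{v,i}-\sum_Xa_{v,X}\,\mu(X)
\]
at every place $v$.

Let $v\in T$, and expand $F_v$ in the non-crossing basis of an order adapted to $\cF_v$. By Lemma \ref{lem:basis} and \eqref{eq:lowtype}, every matching that occurs satisfies $\sum_Xw_{v,X}\mu(X)\geq\Delta_v/4$. Consequently,
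\[
\kappa_v\log|\xi|_v\leq\kappa_v\sum_iu_{v,i}-\frac{\gamma\Delta_v}{4}+\kappa_v\varepsilon_vE(m).
\]
At a place outside $T$, any one of these expansions gives the same estimate without the middle term. The product formula now yields
\[
0\leq m\gamma-\frac\gamma4\sum_{v\in T}\Delta_v+\varepsilon E(m).
\]
Since $\gamma>\varepsilon E(m)$, we get $\sum_{v\in T}\Delta_v\leq4m+4\leq5m$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{prop:runge}]
Let $S'$ be the set of $v\in S$ with $\Delta_v\geq\Delta/(2s)$. Then $\sum_{v\in S'}\Delta_v\geq\Delta/2$, and Lemma \ref{lem:trace} gives
\[
\sum_{v\in S'}\pi_v\leq\frac{192\,s^2m}{b\Delta}.
\]
Call $\sum_{v\in T}\pi_v$ the cost of a set $T$. Partition $S'$ into singletons, and keep merging two parts as long as some two have total cost less than $1$. At the end, at most one part has cost less than $1/2$, so there are at most $1+2\sum_{v\in S'}\pi_v$ parts.

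Each part $T$ is a singleton or has cost less than $1$. Hence $\sum_{v\in T}\Delta_v\leq5m$, by Lemma \ref{lem:basic}(a) or Lemma \ref{lem:runge}. It follows that
\[
\frac\Delta2\leq5m+\frac{1920\,s^2m^2}{b\Delta}.
\]
Therefore $\Delta\leq20m$ or $\Delta^2\leq7680\,s^2m^2/b$. As $b\leq s^2$, both alternatives imply the proposition.
\end{proof}

\section{Proof of the main results}

\subsection{Preparations}

To prove Proposition \ref{prop:main}, we may assume that
\begin{equation}\label{eq:large}
m\geq10^6s^{23/12}.
\end{equation}
We separate small clusters from large ones at the two thresholds $b_1=s^{1/6}$ and $b_2=s^{1/3}$. For $k=1,2$, put
\[
\beta_k=10^4\,s/\sqrt{b_k},\qquad d_k=3\cdot10^4\,s\sqrt{b_k},\qquad
\delta_{k,i}=\sum_{v\in S}\ \sum_{X\ni i,\ |X|\geq b_k}w_{v,X}.
\]
Let $M_k$ be the symmetric matrix with zero diagonal and off-diagonal entries
\[
M_k(i,j)=\sum_{X\ni i,j}w_{0,X}+\sum_{v\in S}\ \sum_{X\ni i,j,\ |X|<b_k}w_{v,X}.
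\]
Note that $0\leq M_1(i,j)\leq M_2(i,j)\leq c_i+c_j$ for $i\neq j$.

\begin{lem}\label{lem:good}
There is a set $I\subseteq[m]$ with $|I|\geq3m/4+1$ and $\sum_{i\in I}c_i\geq m/2$ such that, for all $i\in I$ and $k=1,2$,
\[
0\leq c_i\leq200,\qquad\delta_{k,i}\leq\beta_k,\qquad\sum_jM_k(i,j)\leq d_k.
\]
\end{lem}

\begin{proof}
The mean of $|c_i|$ over $[m]$ is at most $2$. The mean of $\delta_{k,i}$ is at most $\beta_k/100$ by Proposition \ref{prop:runge}. By the same proposition and Lemma \ref{lem:basic}(b),
\[
\sum_{i,j}M_k(i,j)\leq4sm+\sum_{t\in\mathbb{Z},\ 2\leq t<b_k}\Delta(t)\leq204\,sm\sqrt{b_k}\leq\frac{md_k}{100}.
\]
Each of the five upper bounds therefore fails for at most $m/100$ indices, and $c_i<0$ for at most one index. Let $J$ be a set of size $\lceil m/10\rceil$ containing all these indices. Lemma \ref{lem:basic}(c) and \eqref{eq:large} give $\sum_{i\in J}c_i\leq m/5+2+45s\leq m/2$. We take $I=[m]\setminus J$.
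\end{proof}

From now on, we restrict $M_1$ and $M_2$ to $I\times I$, and we regard vectors in $\R^I$ as vanishing outside $I$. If $y\in\R^I$ has coordinate sum $0$, then \eqref{eq:form} gives
\begin{equation}\label{eq:split}
\sum_{v\in S}\sum_{|X|\geq b_k}w_{v,X}\,y(X)^2+y^\top M_ky=\sum_{i\in I}(\delta_{k,i}-2c_i)y_i^2\leq\beta_k\|y\|^2.
\end{equation}
We use this with $k=1$ to bound $\tr M_1^4$ from below, and with $k=2$ to bound it from above.

\subsection{A lower bound for the fourth moment}

\begin{lem}\label{lem:lower}
We have $\tr M_1^4\geq(m/36)^4s^{-3}$.
\end{lem}

\begin{proof}
For $v\in S$, put
\[
Q_v(y)=\sum_{|X|\geq b_1}w_{v,X}\,y(X)^2,\qquad q_v=\sum_{|X|\geq b_1}w_{v,X}|X\cap I|^2.
\]
Summing \eqref{eq:design} over the ordered pairs of distinct elements of $I$, we get
\[
\sum_{v\in S}q_v\geq2(|I|-1)\sum_{i\in I}c_i-md_1\geq\frac{m^2}2,
\]
because $d_1\leq m/4$ by \eqref{eq:large}.

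Fix $v\in S$. Partition $I$ into its intersections with the maximal members of $\cF_v$ and the remaining singletons. Every part $P$ satisfies $|P|\leq m/2\leq\frac23|I|$. Give the parts independent uniform signs $\sigma_P$, and let $y\in\R^I$ be the resulting sign vector minus its mean $\bar\sigma$. Then $y$ has coordinate sum $0$ and $\|y\|^2\leq m$.

A cluster $X\in\cF_v$ that meets $I$ does so within a single part $P$, and $y(X)=|X\cap I|(\sigma_P-\bar\sigma)$. The coefficient of $\sigma_P$ in $\sigma_P-\bar\sigma$ is $1-|P|/|I|\geq1/3$. So the expectation of $Q_v(y)$ is at least $q_v/9$. After rescaling, we find $y_v\in\R^I$ with coordinate sum $0$, with $\|y_v\|\leq1$, and with $Q_v(y_v)\geq q_v/(9m)$.

Let $z_1,\dots,z_r$ be an orthonormal basis of the span of the $y_v$, so that $r\leq s$. As $Q_v$ is positive semidefinite, $\sum_aQ_v(z_a)\geq Q_v(y_v)$. Applying \eqref{eq:split} to each $z_a$ and using \eqref{eq:large}, we obtain
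\[
-\sum_{a=1}^rz_a^\top M_1z_a\geq\frac m{18}-s\beta_1\geq\frac m{36}.
\]
By the spectral theorem and convexity, $(z_a^\top M_1z_a)^4\leq z_a^\top M_1^4z_a$. H\"older's inequality then bounds the left side by $s^{3/4}(\tr M_1^4)^{1/4}$.
\end{proof}

\subsection{An upper bound for the fourth moment}

\begin{lem}\label{lem:upper}
We have $\tr M_1^4\ll ms^{11/4}+s^{14/3}$.
\end{lem}

\begin{proof}
Let $y\in\R^I$ have non-negative coordinates and mean $\bar y=y(I)/|I|$. Apply \eqref{eq:split} with $k=2$ to $y-\bar y\one_I$, whose norm is at most $\|y\|$. Since $0\leq M_1\leq M_2$ entrywise, this gives
\begin{equation}\label{eq:expansion}
y^\top M_1y\leq y^\top M_2y\leq\beta_2\|y\|^2+2\bar y\,\one_I^\top M_2y\leq\beta_2\|y\|^2+\frac{2d_2}{|I|}\,y(I)^2.
\end{equation}

Write $T_j=\tr M_1^j$. These traces are non-negative because the entries of $M_1$ are. We apply \eqref{eq:expansion} to the columns of the symmetric matrix
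\[
Y=M_1^2+2\beta_2M_1.
\]
Its entries are non-negative, and its column sums are at most $d_1(d_1+2\beta_2)\leq2d_1^2$. Summing over the columns, we find
\[
\tr(YM_1Y)\leq\beta_2\tr Y^2+8d_2d_1^4.
\]
On the left, $\tr(YM_1Y)=T_5+4\beta_2T_4+4\beta_2^2T_3\geq4\beta_2T_4$. On the right, $\tr Y^2\leq2T_4+8\beta_2^2T_2$. Hence
\[
T_4\leq4\beta_2^2T_2+\frac{4d_2d_1^4}{\beta_2}.
\]
The entries of $M_1$ are at most $400$, so $T_2\leq400\,md_1$. Up to absolute constants, $d_1$, $d_2$ and $\beta_2$ equal $s^{13/12}$, $s^{7/6}$ and $s^{5/6}$. Substituting these values gives the lemma.
\end{proof}

\subsection{The height bound}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Lemmas \ref{lem:lower} and \ref{lem:upper} give $m^4\ll ms^{23/4}+s^{23/3}$. Whichever term on the right is larger, we conclude that $m\ll s^{23/12}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $c_0\geq5$ larger than the implied constant of Proposition \ref{prop:main}. Then $\gamma\leq\varepsilon E(m)$. By \eqref{eq:height}, all cross-ratios have height at most $\varepsilon H(n)$, where
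\[
H(n)=8n^2E(2n)+2\log(2n).
\]
In a function field $\varepsilon=0$, and elements of height $0$ are constant.
\end{proof}

\subsection{Sums and exceptional sets}

\begin{proof}[Proof of Theorem \ref{thm:sums}]
Let $A$ be primitive with $|A|=n$ and $\omega(A)<cn^{12/23}$. Let $S$ consist of the real place and the primes counted by $\omega(A)$. As $\omega(A)\geq1$, we have $s<2cn^{12/23}$. For a sufficiently small absolute constant $c$, it follows that $n'=\lfloor n/2\rfloor\geq c_0s^{23/12}\geq5$.

If $A',A''\subset A$ are disjoint sets of size $n'$, then $A'$ and $-A''$ have disjoint reductions outside $S$. By Theorem \ref{thm:main}, the cross-ratios of $A'\cup(-A'')$ have height at most $H(n')$.

Take distinct $a_1,\dots,a_5\in A$, and let $\varphi$ be the M\"obius transformation sending $a_1,a_2,a_3$ to $0,1,\infty$. Each of the four distinct rational numbers $\varphi(\pm a_4)$, $\varphi(\pm a_5)$ is such a cross-ratio, for a suitable choice of $A'$ and $A''$. Thus they lie in a finite set computable from $n$.

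These four numbers determine the involution $x\mapsto\varphi(-\varphi^{-1}(x))$, and hence its set of fixed points $\{\varphi(0),\varphi(\infty)\}$. The quotient $a_1/a_2$ is a cross-ratio of $a_1,a_2,0,\infty$, and so of $0,1,\varphi(0),\varphi(\infty)$. All quotients of elements of $A$ therefore lie in a finite set computable from $n$. A primitive set is determined by the quotients of its elements by its least element, so $A$ belongs to a finite computable list.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lenstra}]
Let $S$ be the set of archimedean places of a field of degree at most $D$, so that $s\leq D$. Put $n=\lceil c_0D^{23/12}\rceil$, and consider an exceptional set containing $0$ and $1$ with at least $2n$ elements. Together with $\infty$, its points have pairwise distinct reductions at all finite places.

Given a further element $x$ of the set, choose $2n$ of these points including $0,1,\infty,x$, and split them into two halves. Theorem \ref{thm:main} gives $h(x)\leq H(n)$. Northcott's theorem now yields the first assertion with $c_1=2c_0+2$.

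Such an $x$ is irrational, since $x$ and $1-x$ are both units. If the field has prime degree, it is therefore generated by $x$, which gives the second assertion.
\end{proof}

\end{document}
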